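# On the growth of Loewner energy under curve composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma^n$ be the Jordan curve whose conformal welding is the $n$th iterate of a welding $h$ of $\gamma$. Mesikepp and Yang bounded the Loewner energy $I^L(\gamma^n)$ by an exponential and left its true growth open. We show that for every $C^2$ diffeomorphism $h$ the limit
$$\Lambda(h)=\lim_{n\to\infty} I^L(\gamma^n)/n$$
exists, and we compute it. It vanishes when the rotation number is irrational. Otherwise it is given by the multipliers of the periodic orbits, a Dirichlet energy of the Mather invariants, and the complex rotation number. These growth rates in turn determine the energy:
$$I^L(\gamma)=\int_0^1\Lambda(h+\omega)\,d\omega .$$
This expresses the Loewner energy as a sum over the Arnold tongues of the welding. For arbitrary curves of finite energy we prove $I^L(\gamma^n)=o(n^2)$ and show that this is optimal.

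## 1 Introduction and main results

### 1.1 Motivation

The Loewner energy $I^L$ of a Jordan curve [RW] has its origin in the large deviations of SLE. Wang [W] identified it with Takhtajan and Teo's Kähler potential on the Weil–Petersson Teichmüller space [TT]. The conformal weldings of finite-energy curves form a group, and Mesikepp and Yang [MY] asked how the energy responds to the group law. For the self-compositions of a finite-energy $K$-quasicircle they proved
$$\limsup_{n\to\infty}\frac1n\log I^L(\gamma^n)\le\log(K^2+K^{-2}). \tag{1.1}$$
They left open whether the growth is ever exponential, or is at most linear, as sub-additivity would imply.

There is a geometric reason to want the exact rate. The Loewner energy is a renormalized volume [BBVW]. On a closed surface, iterating a pseudo-Anosov map makes the renormalized volume grow linearly, with slope the volume of the mapping torus [KM, BB]. We find the corresponding invariant of a circle diffeomorphism.

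### 1.2 Two main theorems: the growth rate and its average

We identify the unit circle with $\mathbb T=\mathbb R/\mathbb Z$, and all circle maps preserve orientation. We write $I^L(h)$ for the energy of the curve welded by $h$, and $h+\omega$ for $h$ followed by the rotation through $\omega$.

The answer involves a Riemann surface built from the dynamics. Let $h$ be a $C^2$ diffeomorphism with a fixed point. A fixed point $p$ is *hyperbolic* if $h'(p)\ne1$ and *neutral* otherwise. A *gap* is a component of $\mathbb T\setminus\operatorname{Fix}(h)$.

Backward orbits in a gap $U$ tend to an endpoint $p$. If $p$ is hyperbolic, the *source* of $U$ is the arc $B$ formed by $p$ and its two adjacent gaps. If $p$ is neutral, the source is $B=U$. Forward orbits define *sinks* in the same way, and an arc that is both a source and a sink is counted twice. Put $\ell_B=\log h'(p)$. Each $B$ has a canonical increasing chart $\kappa_B:B\to\mathbb R$, in which $h$ becomes $a_B(z)=e^{\ell_B}z$ in the hyperbolic case and $a_B(z)=z\pm1$ in the neutral case (Lemma 4.1).

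Give each source a closed upper half-plane $H_B$ and each sink a closed lower one, deleting $0$ in the hyperbolic case. Weld $\kappa_B(x)$ to $\kappa_{B'}(x)$ whenever $x$ lies in a gap with source $B$ and sink $B'$. This produces a Riemann surface $\widetilde\Sigma$ containing the gaps. The maps $a_B$ define an automorphism of it, which we again call $h$.

The quotient $\Sigma=\widetilde\Sigma/h$ consists of the cylinders $A_B=H_B/a_B$, joined along the *seams* $U/h$. In the coordinate $t_B=\ell_B^{-1}\log z$, or $t_B=\pm z$, the cylinder $A_B$ is flat, with circumference $1$ and height $\pi/|\ell_B|\in(0,\infty]$. The gluing maps $\psi_U$ between boundary circles are the *Mather invariants* of $h$. We extract two numbers.

- If all fixed points are hyperbolic, then $\widetilde\Sigma\cong\mathbb C/\mathbb Z$, and $h$ acts as translation by a number $\tau(h)$, which we take with $\operatorname{Im}\tau(h)>0$. Otherwise we set $\tau(h)=0$.
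- The *Mather energy* is
$$\mathcal M(h)=\inf\ \frac1\pi\sum_B\int_{A_B}|\nabla w_B|^2 .$$
The infimum is over continuous Sobolev functions $w_B$ on the $A_B$ such that the metrics $e^{w_B}|dt_B|$ give the same length element on both sides of every seam.

**Theorem 1.1.** *For every $C^2$ diffeomorphism $h$ of $\mathbb T$, the limit $\Lambda(h)=\lim_n I^L(h^n)/n$ exists and is finite. If the rotation number of $h$ is irrational, then $\Lambda(h)=0$. If it is rational with denominator $q$, then*
$$\Lambda(h)=\frac1q\Big(\sum_{p\in\operatorname{Fix}(h^q)}\big|\log (h^q)'(p)\big|+\mathcal M(h^q)-4\pi\operatorname{Im}\tau(h^q)\Big). \tag{1.2}$$

There is no assumption on the periodic points. They may be degenerate, infinite in number, or of positive measure.

The energy is not additive under composition [MY, §1.2]. It becomes additive after averaging over rotations, and this lets us recover it from the growth rates.

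**Theorem 1.2.** *For any weldings $h_1,\dots,h_n$ of finite energy,*
$$\int_0^1 I^L\big((h_1+\omega)\circ\cdots\circ(h_n+\omega)\big)\,d\omega=\sum_{j=1}^n I^L(h_j). \tag{1.3}$$
*For every $C^2$ diffeomorphism $h$,*
$$I^L(h)=\int_0^1\Lambda(h+\omega)\,d\omega . \tag{1.4}$$

The integrand in (1.4) vanishes unless $h+\omega$ has a periodic orbit. The whole Loewner energy is therefore carried by the mode-locking intervals, or Arnold tongues, of the family $h+\omega$, with density (1.2).

**Corollary 1.3.** *A $C^2$ diffeomorphism $h$ has $\Lambda(h)=0$ in exactly the following cases:*

1. *the rotation number is irrational;*
2. *it is rational with denominator $q$, all fixed points of $h^q$ are neutral, and all Mather invariants of $h^q$ are rotations;*
3. *$h$ is $C^2$-conjugate to a hyperbolic Möbius transformation.*

**Example 1.4.** Let $h$ be the time-one map of a $C^2$ vector field $X$ that has zeros, all of them simple. Then $dx/X=dt_B$ on both sides of every seam, so $\mathcal M(h)=0$. Integrating this form around $\widetilde\Sigma$ gives
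$$\Lambda(h)=\sum_{X(p)=0}|X'(p)|-4\pi\operatorname{Im}\tau,\qquad \frac1\tau=\mathrm{p.v.}\!\int_{\mathbb T}\frac{dx}{X}-i\pi\sum_{X(p)=0}\frac1{|X'(p)|}.$$

### 1.3 General curves of finite energy

Below $C^2$ the growth need not be linear. The next theorem gives the optimal general bound, and shows in particular that the growth in (1.1) is never exponential.

**Theorem 1.5.**

(a) *Every welding $h$ of finite energy satisfies $I^L(h^n)=o(n^2)$.*

(b) *For any sequence $\varepsilon_n\to0$ there is a $C^1$ diffeomorphism $h$ of finite energy with $I^L(h^n)\ge\varepsilon_nn^2$ for all large $n$.*

(c) *For $\frac12<\beta<1$ there is a $C^{1,\beta}$ diffeomorphism $h$ of finite energy with $I^L(h^n)\ge c\,n^{1/\beta}/\log^2n$ for some $c>0$ and all large $n$.*

### 1.4 Discussion, criticism, and related results

The closest dynamical precedent is the asymptotic distortion $\lim\frac1n\operatorname{var}\log(h^n)'$. Navas [N] showed that it vanishes for irrational rotation numbers, and Eynard-Bontemps and Navas [EN] related it to multipliers and Mather invariants on the interval. That quantity is sub-additive and local on the circle. The Loewner energy is neither, so even the existence of $\Lambda$ needs proof.

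For analytic $h$ with only hyperbolic periodic points, the torus $\Sigma$ appears in work of Buff and Goncharuk [BG], where its modulus is a boundary value of Arnold's complex rotation number.

Formula (1.4) is an analogue of the Herman–Avila–Bochi formula for $SL_2(\mathbb R)$ [H2, AB]. Our proof of (1.3) is their complexification argument, applied to the Takhtajan–Teo determinant. A composition formula for analytic curves is in [AST], and other expressions for $I^L$ through the welding are in [FVW].

Our results have two limitations. We give no rate of convergence in Theorem 1.1, and we do not know a substitute for (1.4) in terms of periodic orbits when $h$ merely has finite energy.

### 1.5 Proof approach

Up to a capacity term, $I^L(h^n)$ is the least Dirichlet energy needed to make $h^n$ an isometry between two metrics on the circle. We test this with the density $\sigma_n=\sum_{k=0}^n(h^k)'$, familiar from Herman's averaged conjugacies [H1].

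The key observation is that $1/\sigma_n$ is Lipschitz uniformly in $n$. This writes the nonlocal energy as a sum of $n+1$ bounded terms, whose limits can be found by dominated convergence. A dual family of test functions gives a lower bound. The two bounds differ by the harmonic part of a $1$-form on $\Sigma$, and we show that this part vanishes.

### 1.6 An informal check

The following heuristic is not used in the proofs. Let $h(x)=x+\varepsilon X(x)$. On a tongue with denominator $q$, averaging retains only the part $X_q$ of $X$ with frequencies divisible by $q$. The multipliers then contribute $\varepsilon^2\int(X_q')^2$ to (1.4). A frequency $k$ is seen by exactly $|k|$ tongues, namely those at $j/k$. Summing over tongues thus turns the $H^1$ norm of $X$ into its $H^{3/2}$ norm, the leading part of the Weil–Petersson metric.

### 1.7 Organization

Section 2 collects variational and determinant formulas. Section 3 proves the linear upper bound and treats irrational rotation numbers. Section 4 completes the proofs of Theorem 1.1 and Corollary 1.3. Sections 5 and 6 prove Theorems 1.2 and 1.5.

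## 2 Preliminaries

### 2.1 The Douglas formula

For real $u\in H^{1/2}(\mathbb T)$, extended harmonically to the disk, put
$$\mathcal D(u)=\frac1\pi\int_{\mathbb D}|\nabla u|^2=2\sum_k|k||\hat u(k)|^2=\frac1{2\pi^2}\int_{\mathbb T}\int_{\mathbb R}\frac{(u(x)-u(y))^2}{(x-y)^2}\,dy\,dx. \tag{2.1}$$
For Lipschitz $\theta$, Stokes' theorem gives
$$\frac2\pi\Big|\int_{\mathbb T}u\,d\theta\Big|\le\mathcal D(u)+\mathcal D(\theta). \tag{2.2}$$
A homeomorphism $h$ has finite energy if and only if it is absolutely continuous with $\log h'\in H^{1/2}$ [S, W]. Composition with such an $h$ is bounded on $H^{1/2}$ [NS].

### 2.2 Variational formulas

Let $h=f_-^{-1}\circ f_+$ have finite energy, where $f_+$ is conformal on $\mathbb D$ and fixes $0$, and $f_-$ is conformal on the exterior disk $\mathbb D^*$ and fixes $\infty$. Define
$$T(h)=\log\big|f_-'(\infty)/f_+'(0)\big|,\qquad J(h)=I^L(h)+2T(h).$$
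On $\mathbb D\cup\mathbb D^*$ put $\mathcal A=f_\pm''/f_\pm'$ and $\mathcal C=f_\pm'/f_\pm-1/z$. Wang's formula, its inverted form, and the Grunsky equality state that
$$\frac1\pi\int|\mathcal A|^2=\frac1\pi\int|\mathcal A-2\mathcal C|^2=I^L+4T,\qquad\frac1\pi\int|\mathcal C|^2=2T; \tag{2.3}$$
see [MY, Example 1.19]. Thus $T\ge0$. The parallelogram law gives
$$J(h)=\frac1\pi\int|\mathcal A-\mathcal C|^2=\mathcal D(u_+)+\mathcal D(u_-),\qquad u_\pm+i\tilde u_\pm=\log\frac{zf_\pm'}{f_\pm}. \tag{2.4}$$
The functional $J$ appears in [VW2], and part (a) below is a version of the welding identity of [VW1].

**Lemma 2.1.** *Let $h$ be a $C^1$ diffeomorphism of finite energy.*

(a) $J(h)=\min_{v\in H^{1/2}}\big[\mathcal D(v\circ h+\log h')+\mathcal D(v)\big]$.

(b) *For Lipschitz $\theta$, we have $J(h)\ge\frac2\pi\int\log h'\,d\theta-\mathcal D(\theta)-\mathcal D(\theta\circ h^{-1})$.*

(c) *If a probability measure $\nu$ and its image $h_*\nu$ have densities at most $M$, then $T(h)\le C\log 2M$, with $C$ absolute.*

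*Proof.* Differentiating $f_+=f_-\circ h$ along the circle gives $u_+=u_-\circ h+\log h'$. It also shows that $\tilde u_+-\tilde u_-\circ h$ takes values in $2\pi\mathbb Z$. This function lies in $H^{1/2}$, so it is constant.

(a) Write $v=u_-+\phi$ and expand. For smooth $\phi$, the Cauchy–Riemann equations make the cross term a multiple of
$$\int\tilde u_+\,d(\phi\circ h)-\int\tilde u_-\,d\phi=0.$$
By density it vanishes for every $\phi\in H^{1/2}$, so $u_-$ is a minimizer.

(b) We have $\int\log h'\,d\theta=\int u_+\,d\theta-\int u_-\,d(\theta\circ h^{-1})$. Apply (2.2) and (2.4).

(c) Let $\phi=\log|f_-|$ on the circle, so that $\phi\circ h=\log|f_+|$. The means of these two functions differ by $T$, and their energies sum to $2T$ by (2.3). Splitting at $|k|=M$ and using Parseval's identity gives
$$\sum_{k\ne0}|\hat\nu(k)|^2/|k|\le C\log2M,$$
and likewise for $h_*\nu$. So both means are within $C\sqrt{T\log2M}$ of $\int\phi\circ h\,d\nu=\int\phi\,d(h_*\nu)$. Hence $T\le C\sqrt{T\log 2M}$. ∎

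### 2.3 The pullback operator

Split complex $H^{1/2}$, modulo constants, into positive and negative frequencies, $\mathcal H_+\oplus\mathcal H_-$. Write $\mathcal P_hu=u\circ h$ in blocks, and put
$$\mathcal P_h=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix},\qquad Z_h=\mathsf a^{-1}\mathsf b,\qquad W_h=\mathsf c\,\mathsf a^{-1}.$$

**Proposition 2.2** ([NS]; [TT, Ch. II, Thm. 3.8 and App. B]). *Let $h$ have finite energy. Then $\mathcal P_h$ is bounded, is invertible, and preserves the Hermitian form $\sum_kk|\hat u(k)|^2$. The block $\mathsf a$ is invertible, $\mathsf b$ and $\mathsf c$ are Hilbert–Schmidt, and*
$$I^L(h)=-12\log\det(1-Z_hZ_h^*)=12\log\det(\mathsf a^*\mathsf a).$$

By polar decomposition there is a decreasing sequence $s_j(h)\ge0$ such that the singular values of $\mathcal P_h$, apart from $1$, are $e^{\pm s_j}$, and those of $Z_h$ and $W_h$ are $\tanh s_j$. Thus
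$$12\sum_j\tanh^2s_j\le I^L(h)=24\sum_j\log\cosh s_j\le12\sum_js_j^2. \tag{2.5}$$

Since $\mathcal P_{g\circ h}=\mathcal P_h\mathcal P_g$, we have $\mathsf a_{g\circ h}=\mathsf a_h(1+Z_hW_g)\mathsf a_g$. The function $S\mapsto\det(S^*S)$ is multiplicative on invertible operators with $S^*S-1$ of trace class. Therefore
$$I^L(g\circ h)=I^L(g)+I^L(h)+24\log|\det(1+Z_hW_g)|. \tag{2.6}$$
The logarithm is at most $\|Z_h\|_2\|W_g\|_2$. Applying this with $g$ and with $g^{-1}$ shows that, for fixed $g$,
$$I^L(g\circ h),\ I^L(h\circ g)=I^L(h)+O\big(1+I^L(h)^{1/2}\big). \tag{2.7}$$

## 3 The linear bound and irrational rotation numbers

In Sections 3 and 4, $h$ is a $C^2$ diffeomorphism and $\mathcal N=h''/h'$.

### 3.1 Localizing the Dirichlet energy

For a function $\phi$ and a positive density $\sigma$, define
$$\Psi[\phi,\sigma](x)=\frac1{\pi^2}\int_{\mathbb R}\frac{(\phi(y)-\phi(x))^2}{\xi^2}\,\frac{\sigma(x)}{\sigma(x)+\sigma(y)}\,d\xi,\qquad y=x+\frac{\xi}{\sigma(x)}. \tag{3.1}$$
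The weight and its transpose sum to $1$. So (2.1) becomes
$$\mathcal D(\phi)=\int_{\mathbb T}\Psi[\phi,\sigma]\,\sigma\,dx. \tag{3.2}$$

**Lemma 3.1.** *If $1/\sigma$ is $L$-Lipschitz, the integrand of $\Psi[\log\sigma,\sigma]$ is at most $C\xi^{-2}\log^2(1+L|\xi|)$. Consequently $\mathcal D(\log\sigma)\le CL\int\sigma$, with absolute constants.*

*Proof.* The ratio $r=\sigma(x)/\sigma(y)$ satisfies $|r-1|\le L|\xi|$. Also
$$\frac r{1+r}\log^2r\le C\log^2(1+|r-1|).$$
This is clear for $r\ge1$, and follows from $r\log^2r\le(1-r)^2$ for $r<1$. Now integrate. ∎

Put
$$\sigma_n=\sum_{k=0}^n(h^k)',\qquad\sigma_n^*=\sum_{k=0}^n(h^{-k})'.$$
Both have integral $n+1$, and $\sigma_n=(\sigma_n^*\circ h^n)(h^n)'$. Lemmas 2.1(a) and 3.1 give
$$I^L(h^n)\le J(h^n)\le C(n+1)\big(\operatorname{Lip}(1/\sigma_n)+\operatorname{Lip}(1/\sigma_n^*)\big). \tag{3.3}$$
Write $x_j=h^j(x)$ and $d_j=(h^j)'(x)$. The chain rule gives $(h^k)''(x)=d_k\sum_{j<k}\mathcal N(x_j)d_j$, and hence
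$$\frac{\sigma_n'}{\sigma_n^2}=\frac1{\sigma_n}\sum_{j=0}^{n-1}\mathcal N(x_j)\,d_jb_j,\qquad b_j=\frac1{\sigma_n}\sum_{k=j+1}^nd_k\in[0,1]. \tag{3.4}$$
Thus $\operatorname{Lip}(1/\sigma_n)\le\|\mathcal N\|_\infty$, and similarly for $h^{-1}$. We have proved the following.

**Proposition 3.2.** *With an absolute constant $C$,*
$$I^L(h^n)\le J(h^n)\le Cn\big(\|(\log h')'\|_\infty+\|(\log(h^{-1})')'\|_\infty\big).$$

### 3.2 Proof of Theorem 1.1 for irrational rotation numbers

We use two known facts about a $C^2$ diffeomorphism with irrational rotation number.

- *Denjoy's inequality* [H1]: $|\log(h^{\pm q_m})'|\le V:=\operatorname{var}\log h'$, where the $q_m$ are the continued fraction denominators of the rotation number.
- *Douady–Yoccoz* [DY]: Lebesgue measure is the only probability measure that annihilates $(\phi\circ h)h'-\phi$ for all continuous $\phi$.

If a signed measure annihilates these functions, then so do its positive and negative parts. It is therefore a multiple of Lebesgue measure, and annihilates $\mathcal N$. As in [NT], the Hahn–Banach theorem gives, for each $\varepsilon>0$, a continuous $\phi$ with
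$$\|\mathcal N-(\phi\circ h)h'+\phi\|_\infty\le\varepsilon .$$
So $\mathcal N(x_j)d_j$ is within $\varepsilon d_j$ of $\phi(x_{j+1})d_{j+1}-\phi(x_j)d_j$. Since $b_j$ decreases, summation by parts in (3.4) yields
$$\frac{|\sigma_n'|}{\sigma_n^2}\le\varepsilon+2\|\phi\|_\infty\frac{\max_{j\le n}d_j}{\sigma_n}.$$

If $0\le j\le n$ and $q_m\le n/2$, then one of $j\pm q_m$ lies in $[0,n]$. The corresponding term of $\sigma_n$ is at least $e^{-V}d_j$. The number of such $q_m$ tends to infinity, so $\max_jd_j/\sigma_n\to0$ uniformly in $x$. Hence $\operatorname{Lip}(1/\sigma_n)\to0$. The same holds for $\sigma_n^*$, and (3.3) gives $I^L(h^n)=o(n)$. ∎

## 4 Rational rotation numbers

By (2.7) and Proposition 3.2, $I^L(h^{qm+r})=I^L(h^{qm})+O(\sqrt m)$ for $0\le r<q$. So we may assume that $h$ has a fixed point. Since $I^L=J-2T$, it suffices to prove
$$\lim_{n\to\infty}\frac{J(h^n)}n=\mathcal E:=\sum_B|\ell_B|+\mathcal M(h) \tag{4.1}$$
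and
$$\lim_{n\to\infty}\frac{T(h^n)}n=2\pi\operatorname{Im}\tau(h). \tag{4.2}$$

### 4.1 The surface $\Sigma$

The charts are those of Koenigs and Szekeres [Sz].

**Lemma 4.1.** *Each source $B$ admits an increasing $C^2$ diffeomorphism $\kappa_B:B\to\mathbb R$ with $\kappa_B\circ h=a_B\circ\kappa_B$ and*
$$\frac{(h^{-k})'(y)}{(h^{-k})'(x)}\longrightarrow\frac{\kappa_B'(y)}{\kappa_B'(x)}\qquad(k\to\infty) \tag{4.3}$$
*locally uniformly on $B\times B$. The same holds for sinks, with $h^k$ in place of $h^{-k}$.*

*Proof.* The iterates of a compact subarc of a gap have bounded overlap. By bounded distortion, $\sum_{k\ge0}(h^{-k})'$ converges locally uniformly on gaps. Near a repelling hyperbolic point it converges geometrically. Hence $(\log(h^{-k})')'$ converges locally uniformly on $B$, and (4.3) defines a $C^2$ map $\kappa_B$ up to an affine change.

Taking $y=h(x)$ gives $(\kappa_B\circ h)'/\kappa_B'=\lim h'(h^{-k}x)=e^{\ell_B}$. So $h$ is affine in the chart, and we normalize it to be $a_B$. The image of $\kappa_B$ is an $a_B$-invariant open interval, containing $0$ in the hyperbolic case. It is therefore $\mathbb R$. ∎

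The gluing maps are $C^2$, so they have local extensions with Hölder dilatation vanishing on the seam. By the Korn–Lichtenstein theorem, each inclusion $H_B\to\widetilde\Sigma$ is locally $C^{1,\beta}$ up to the boundary for all $\beta<1$, with nonvanishing derivative.

Each seam borders two cylinders, and each cylinder has one or two boundary circles. If all fixed points are hyperbolic, the cylinders form one finite cycle. Then $\Sigma$ is a torus and $\widetilde\Sigma$ is an infinite cyclic cover of it.

Otherwise each component of $\Sigma$ is a chain. In each direction, the chain either ends in a half-infinite cylinder or contains infinitely many cylinders of height bounded below. By Grötzsch's inequality, the component is conformally $\mathbb C/\mathbb Z$.

We also need the Douglas formula on $A_B$. Let $\phi=w+c\log|s|$ on $\partial H_B$, where $w$ is continuous and $a_B$-invariant, and $c=0$ in the neutral case. Extend $w$ to a bounded harmonic function, and $\log|s|$ to $\log|z|$. Then
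$$\mathcal D_B(\phi):=\frac1\pi\int_{A_B}|\nabla\phi|^2=\mathcal D_B(w)+c^2|\ell_B|=\frac1{2\pi^2}\int_{\mathbb R/a_B}\int_{\mathbb R}\frac{(\phi(s)-\phi(t))^2}{(s-t)^2}\,dt\,ds. \tag{4.4}$$
For $c=0$ this is the Douglas formula of the cylinder, whose kernel is the periodization of the half-plane kernel. For $\log|s|$ both integrals equal $|\ell_B|$, because $\int_{\mathbb R}(t-1)^{-2}\log^2|t|\,dt=\pi^2$. The cross term vanishes in the first integral by periodicity of $w$, and in the second by the symmetry $t\mapsto s^2/t$.

An *invariant density* is a positive continuous function $\sigma$ on the gaps with $(\sigma\circ h)h'=\sigma$. Equivalently, it is a length element on each seam. Define $u_B^\sigma$ on $\partial H_B$ by
$$u_B^\sigma\circ\kappa_B=\log(\sigma/\kappa_B').$$
If $\sigma\,dx=e^{w_B}|dt_B|$, then $u_B^\sigma=w_B$ in the neutral case and $u_B^\sigma=w_B-\log|\ell_Bs|$ in the hyperbolic case. By (4.4) and the Dirichlet principle,
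$$\mathcal E=\inf_\sigma\sum_B\mathcal D_B(u_B^\sigma)=\inf_\sigma\frac1\pi\|\alpha^\sigma\|^2. \tag{4.5}$$
Here $\alpha^\sigma$ is the $1$-form on $\Sigma$ equal to $du_B^\sigma$ on $A_B$, and the norm is that of $L^2(\Sigma)$.

### 4.2 Limits of the test functions

Let $\sigma_\infty=\sum_{k\in\mathbb Z}(h^k)'$, which is an invariant density. For $\sigma=\sigma_\infty$ we abbreviate $u_B^\sigma$ and $\alpha^\sigma$ to $u_B$ and $\alpha$.

Given $\theta\in C_c^\infty(\Sigma)$, use a partition of unity to write its lift as $\sum_{k\in\mathbb Z}\eta\circ h^k$, with $\eta\in C_c^\infty(\widetilde\Sigma)$. Restricting $\eta$ to the gaps gives a $C^1$ function on $\mathbb T$ with compact support off $\operatorname{Fix}(h)$. Put
$$\theta_n=\sum_{k=0}^n\eta\circ h^k,\qquad\theta_n^*=\theta_n\circ h^{-n}=\sum_{k=0}^n\eta\circ h^{-k}.$$

**Proposition 4.2.** *For $c\in\{0,1\}$,*
$$\lim_{n\to\infty}\frac1n\mathcal D(c\log\sigma_n+\theta_n)=\sum_{B\text{ source}}\mathcal D_B(cu_B+\theta)<\infty.$$
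*The same holds for $c\log\sigma_n^*+\theta_n^*$, with sinks in place of sources.*

*Proof.* The second statement is the first applied to $h^{-1}$. Put $\phi_n=c\log\sigma_n+\theta_n$ and $\Psi_n=\Psi[\phi_n,\sigma_n]$. By (3.2) and a change of variables,
$$\mathcal D(\phi_n)=\sum_{k=0}^n\int_{\mathbb T}\Psi_n(h^{-k}x)\,dx. \tag{4.6}$$

*Domination.* Each orbit meets the support of $\eta$ a bounded number of times, so $|\theta_n|\le C$. Also $|\theta_n'|\le C\sigma_n$. Since $1/\sigma_n$ is uniformly Lipschitz, it follows that $|\theta_n(y)-\theta_n(x)|\le C\min(|\xi|,1)$ in the notation of (3.1). With Lemma 3.1, this bounds the integrand of $\Psi_n$ by $C\xi^{-2}\log^2(1+|\xi|)$, uniformly in $x$ and $n$. We may therefore compute the limits of the terms of (4.6) pointwise in $x$ and $\xi$, as $k\to\infty$ and $n-k\to\infty$.

*Fixed points.* All but countably many fixed points $x$ are non-isolated. At such a point $h'(x)=1$, $h''(x)=0$ and $\sigma_n(x)=n+1$. Let $y=x+\xi/(n+1)$. By induction, the points $h^j(y)$ with $j\le n$ stay within $O(1/n)$ of $x$, where $\log h'=o(1/n)$. Hence $\sigma_n(y)/\sigma_n(x)\to1$, and $\theta_n(y)=\theta_n(x)=0$ for large $n$. So $\Psi_n(x)\to0$.

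*Gaps.* Let $x$ lie in a gap with source $B$. Put $s=\kappa_B(x)$ and $\sigma_B=e^{u_B}$. Locally uniformly for $y$ in the gaps,
$$\sigma_n(h^{-k}y)\,(h^{-k})'(y)=\sum_{j=-k}^{n-k}(h^j)'(y)\to\sigma_\infty(y),\qquad\theta_n(h^{-k}y)\to\theta(y).$$
Integrating (4.3) gives
$$\frac{h^{-k}y-h^{-k}x}{(h^{-k})'(x)}\to\frac{\kappa_B(y)-\kappa_B(x)}{\kappa_B'(x)}$$
locally uniformly on $B$, and the limit maps $B$ onto $\mathbb R$. So for fixed $\xi$ we can eventually write
$$h^{-k}x+\frac{\xi}{\sigma_n(h^{-k}x)}=h^{-k}y_k,\qquad\text{where }\ \kappa_B(y_k)\to t:=s+\frac\xi{\sigma_B(s)}.$$
Discard the value of $\xi$, if any, for which $t$ is a fixed point of $a_B$. For all other $\xi$, (4.3) gives
$$\frac{\sigma_n(h^{-k}x)}{\sigma_n(h^{-k}y_k)}\to\frac{\sigma_B(s)}{\sigma_B(t)}.$$
It follows that $\Psi_n(h^{-k}x)\to\Psi_B(s)$, where $\Psi_B=\Psi[cu_B+\theta,\sigma_B]$.

The function $\Psi_B$ is $a_B$-invariant. Summing over fundamental domains, and then symmetrizing (4.4) as in (3.2), we obtain
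$$\int_B\Psi_B\circ\kappa_B\,dx=\int_{\mathbb R/a_B}\Psi_B\,\sigma_B\,ds=\mathcal D_B(cu_B+\theta).$$
Bounded convergence in (4.6) finishes the proof. ∎

In particular, $\alpha\in L^2(\Sigma)$.

### 4.3 Matching the upper and lower bounds

*Proof of (4.1).* Apply Lemma 2.1(a) to $h^n$ with $v=\log\sigma_n^*+\theta_n^*$. Proposition 4.2 and the Dirichlet principle give
$$\limsup_{n\to\infty}\frac{J(h^n)}n\le\sum_B\mathcal D_B(u_B+\theta)\le\frac1\pi\|\alpha+d\theta\|^2. \tag{4.7}$$

For the lower bound, observe that
$$\int\log(h^n)'\,d\theta_n=\sum_{k=0}^n\int\big(\log(h^{n-k})'-\log(h^{-k})'\big)\,d\eta .$$
Constants integrate to zero against $d\eta$ on each gap. By (4.3), the summands are therefore bounded. As $k$ and $n-k$ tend to infinity, they converge to
$$\sum_U\int_U\log(\kappa_{B'}'/\kappa_B')\,d\eta,$$
where $B$ and $B'$ are the source and sink of $U$.

For any invariant density $\sigma$, the integrand equals $u_B^\sigma\circ\kappa_B-u_{B'}^\sigma\circ\kappa_{B'}$. Suppose $\alpha^\sigma\in L^2$. Sources and sinks induce opposite orientations on the gaps, so Stokes' theorem in each half-plane yields
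$$\lim_{n\to\infty}\frac1n\int\log(h^n)'\,d\theta_n=\sum_B\int_{H_B}du_B^\sigma\wedge d\eta=\int_\Sigma\alpha^\sigma\wedge d\theta. \tag{4.8}$$
Lemma 2.1(b) and Proposition 4.2 now give
$$\liminf_{n\to\infty}\frac{J(h^n)}n\ge\frac2\pi\int_\Sigma\alpha\wedge d\theta-\frac1\pi\|d\theta\|^2. \tag{4.9}$$

Take the orthogonal Hodge decomposition
$$\alpha=\alpha_{\rm ex}+\alpha_{\rm co}+\alpha_{\rm harm},$$
in which the first two terms lie in the closures of $dC_c^\infty(\Sigma)$ and $*dC_c^\infty(\Sigma)$. Optimizing (4.7) and (4.9) over $\theta$ places every limit point of $J(h^n)/n$ in the interval
$$\Big[\tfrac1\pi\|\alpha_{\rm co}\|^2,\ \tfrac1\pi\|\alpha_{\rm co}\|^2+\tfrac1\pi\|\alpha_{\rm harm}\|^2\Big].$$
The number $\mathcal E$ lies in the same interval. Indeed, the middle term of (4.7) is the value of the functional (4.5) at $e^\theta\sigma_\infty$, which gives the upper bound. By (4.8), all square-integrable $\alpha^\sigma$ have the same coexact part, which gives the lower bound.

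It remains to prove that $\alpha_{\rm harm}=0$. If there is a neutral fixed point, every component of $\Sigma$ is $\mathbb C/\mathbb Z$, which carries no nonzero $L^2$ harmonic form.

Suppose that $\Sigma$ is a torus. Let $\varphi:\widetilde\Sigma\to\mathbb C/\mathbb Z$ be conformal with $\varphi\circ h=\varphi+\tau$, and represent $\tau$ by the period of $d\varphi$ along a seam. Take $\sigma\,dx=|d\varphi|$. Then $u_B^\sigma=\log|\varphi'|$ on $H_B$, and $\alpha^\sigma\in L^2$ by the boundary regularity in §4.1. The difference $\alpha^\sigma-\alpha$ is the differential of a continuous Sobolev function on $\Sigma$, so it is exact. Moreover $*\alpha^\sigma=d\arg\varphi'$. It thus suffices to find a continuous single-valued branch of $\arg\varphi'$ on $\Sigma$.

On $H_B$ write
$$\varphi'(z)=\frac{d\varphi}{dt_B}\cdot\frac1{\ell_Bz}.$$
For sources and sinks alike, $\ell_Bz$ lies in the closed upper half-plane. On a gap, its sign is the direction of motion of $h$. So $\arg(\ell_Bz)\in[0,\pi]$ is continuous on $\Sigma$.

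The direction of $d\varphi/dt_B$ is the unit tangent to the foliation of the flat torus by the circles $\operatorname{Im}t_B=\text{const}$. Replace this tangent by the direction of the chord, in the universal cover, that spans a fraction $r\in(0,1]$ of the length of the leaf. This is a homotopy from the tangent field to the constant $\tau/|\tau|$. So $d\varphi/dt_B$ also has a continuous argument on $\Sigma$. ∎

### 4.4 The capacity term

*Proof of (4.2).* Suppose first that $p$ is a neutral fixed point, and let $c>0$ be small. If $|x-p|\le c/n$, induction on $k\le n$ gives $|h^k(x)-p|\le2c/n$ and $|\log(h^k)'(x)|\le\log2$. Apply Lemma 2.1(c) to the uniform measure on this arc. We obtain $T(h^n)=O(\log n)$, as required.

Suppose now that all fixed points are hyperbolic. Put $y=\operatorname{Im}\varphi/\operatorname{Im}\tau$ on $\widetilde\Sigma$. The function $y-\ell_B^{-1}\log|z|$ is invariant on $H_B$, and hence bounded. Scale each chart so that $\kappa_B'=1$ at its fixed point, and put
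$$\iota_B(s+it)=\exp\big(2\pi i(\kappa_B^{-1}(s)+it)\big).$$
The complex dilatation of $\iota_B$ tends to $0$ at the origin.

Let $f_\pm$ be the conformal maps for $h^n$. Define $j_n:\widetilde\Sigma\to\mathbb C\setminus\{0\}$ to be $f_+\circ\iota_B$ on source half-planes and $f_-\circ\iota_B\circ a_B^n$ on sink half-planes. The definitions agree on the gaps, since $f_+=f_-\circ h^n$. The map $j_n$ is an embedding. It tends to $0$ along vertical rays in sources, where $y\to+\infty$, and to $\infty$ along vertical rays in sinks, where $y\to-\infty$. So the image of each level circle of $y$ separates $0$ from $\infty$.

Given $\varepsilon>0$, there is an $R$, independent of $n$, such that $j_n$ is $(1+\varepsilon)$-quasiconformal on $\{R-n<y<-R\}$. Consider the smaller annulus
$$G_n=\{R+1-n\le y\le-R-1\},$$
of modulus $(n-2R-2)\operatorname{Im}\tau$. Each of its boundary circles has a collar of fixed modulus on which $j_n$ is quasiconformal. By normality, $\log|j_n|$ has bounded oscillation on each circle.

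The images of these circles contain points $f_+(w_+)$ and $f_-(w_-)$, where $w_+\in\mathbb D\setminus\{0\}$ and $w_-\in\mathbb D^*\setminus\{\infty\}$ do not depend on $n$. Koebe's growth theorem gives
$$\log|f_-(w_-)/f_+(w_+)|=T(h^n)+O(1).$$
So $j_n(G_n)$ has modulus $T(h^n)/2\pi+O(1)$. This is within a factor $1+\varepsilon$ of the modulus of $G_n$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

This completes the proof of Theorem 1.1.

### 4.5 Proof of Corollary 1.3

The irrational case is done. Suppose that $h^q$ has a neutral fixed point. Then $\tau=0$ and the remaining terms of (1.2) are nonnegative, so $\Lambda=0$ requires all fixed points to be neutral. In that case each component of $\Sigma$ consists of two half-infinite cylinders, and Lemma 2.1(a) gives
$$q\Lambda(h)=\sum_UJ(\psi_U)=\sum_U\big(I^L(\psi_U)+2T(\psi_U)\big).$$
By the same lemma, $J(\psi_U)=0$ exactly when $\psi_U'$ is constant. This is case 2.

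Suppose next that all $m$ fixed points of $h^q$ are hyperbolic, so that $m\ge2q$. The $A_B$ are disjoint annuli in the class $\tau$ of the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$. Grötzsch's inequality gives
$$\sum_B\frac\pi{|\ell_B|}\le\frac{\operatorname{Im}\tau}{|\tau|^2}\le\frac1{\operatorname{Im}\tau}.$$
By Cauchy–Schwarz, $4\pi\operatorname{Im}\tau\le4m^{-2}\sum_B|\ell_B|$. Hence
$$q\Lambda(h)\ge\Big(1-\frac4{m^2}\Big)\sum_B|\ell_B|+\mathcal M(h^q).$$

If $\Lambda(h)=0$, then $m=2$, $q=1$, and all these inequalities are equalities. So $\tau$ is imaginary, and the two gaps cut $\mathbb C/\mathbb Z$ into vertical strips of width $\frac12$. The map $e^{2\pi i\varphi}$ then sends $H_B$ and $H_{B'}$ onto complementary half-planes, and is Möbius on each. Thus $\kappa_{B'}\circ\kappa_B^{-1}$ is a single Möbius map on $\mathbb R\setminus\{0\}$. It follows that $\kappa_B$ extends to a $C^2$ diffeomorphism $\mathbb T\to\mathbb R\cup\{\infty\}$ conjugating $h$ to a dilation. This is case 3. Conversely, in case 3 the sequence $I^L(h^n)$ is bounded, by (2.7). ∎

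## 5 The Loewner energy as an average growth rate

*Proof of Theorem 1.2.* Block multiplication gives $W_{g\circ h}=M_h(W_g)$, where
$$M_h(W)=(\mathsf c+\mathsf dW)(\mathsf a+\mathsf bW)^{-1}$$
is formed from the blocks of $\mathcal P_h$. Since $\mathcal P_h$ preserves the Hermitian form of Proposition 2.2, $M_h$ is a holomorphic self-map of the set $\mathcal U$ of Hilbert–Schmidt operators $\mathcal H_+\to\mathcal H_-$ with operator norm less than $1$.

For $|\zeta|\le1$, let $Q_\zeta$ multiply the $k$th Fourier mode by $\zeta^{|k|}$. Precomposing $g$ with the rotation through $\omega$ preserves its energy, and replaces $W_g$ by $Q_\zeta W_gQ_\zeta$ with $\zeta=e^{-2\pi i\omega}$. Define
$$W_0(\zeta)=0,\qquad W_{m+1}(\zeta)=M_{h_{m+1}}\big(Q_\zeta W_m(\zeta)Q_\zeta\big).$$
Each $W_m$ takes values in $\mathcal U$, is continuous on the closed disk, and is holomorphic inside it. Consequently
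$$\Delta_m(\zeta)=\det\big(1+Z_{h_{m+1}}Q_\zeta W_m(\zeta)Q_\zeta\big)$$
is continuous and zero-free on the closed disk, and holomorphic inside it. Since $Q_0=0$, we have $\Delta_m(0)=1$. So $\log|\Delta_m|$ has mean zero on the unit circle.

By (2.6) and induction,
$$I^L\big((h_1+\omega)\circ\cdots\circ(h_n+\omega)\big)=\sum_{j=1}^nI^L(h_j)+24\sum_{m=0}^{n-1}\log|\Delta_m(e^{-2\pi i\omega})|.$$
Integrating proves (1.3). In particular,
$$I^L(h)=\int_0^1\frac{I^L((h+\omega)^n)}n\,d\omega\qquad\text{for every }n.$$
If $h$ is $C^2$, the integrand is bounded uniformly in $n$ and $\omega$ by Proposition 3.2. It converges for every $\omega$ by Theorem 1.1. Dominated convergence gives (1.4). ∎

## 6 Growth for general curves of finite energy

### 6.1 Proof of Theorem 1.5(a)

We first show that $\mathcal P_h$ has spectral radius at most $1$. It is a compact perturbation of a unitary operator, so its spectrum in $\{|\lambda|>1\}$ consists of isolated eigenvalues. Suppose $\lambda$ is one of them. After adding a constant to an eigenfunction, we have a nonconstant $u\in H^{1/2}$ with $u\circ h=\lambda u$.

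For real $t$, the map $z\mapsto z|z|^{it}$ is bi-Lipschitz on $\mathbb C$. So $u|u|^{it}$ is also a nonconstant element of $H^{1/2}$, and it has eigenvalue $\lambda|\lambda|^{it}$. These eigenvalues fill a circle, which is a contradiction. Hence $s_1(h^n)=\log\|\mathcal P_h^n\|=o(n)$.

Put $s_j=s_j(h)$ and $r_j=s_j(h^n)/n$. The norm of the $k$th exterior power is submultiplicative, so $\sum_{j\le k}r_j\le\sum_{j\le k}s_j$ for every $k$. Since $r_j$ decreases, summation by parts gives $\sum r_j^2\le\sum r_js_j$. In particular $\|r\|_2\le\|s\|_2$, and for every $k$,
$$\sum_jr_j^2\le r_1\sum_{j\le k}s_j+\|s\|_2\Big(\sum_{j>k}s_j^2\Big)^{1/2}.$$
Let $n\to\infty$ and then $k\to\infty$. By (2.5), $I^L(h^n)/n^2\le12\sum r_j^2\to0$. ∎

### 6.2 Proof of Theorem 1.5(b) and (c)

Let $\mathcal D_{\mathbb R}$ denote the double integral in (2.1), taken over $\mathbb R^2$. It is invariant under affine changes of variable. If functions $u_j$ are supported in disjoint arcs of $\mathbb T$, and we regard each as a compactly supported function on $\mathbb R$, then
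$$\mathcal D\Big(\sum_ju_j\Big)\le2\sum_j\mathcal D_{\mathbb R}(u_j). \tag{6.1}$$
Indeed, at most two of the $u_j$ and their integer translates contribute to any difference in (2.1).

Let $X\ne0$ be a smooth vector field supported in $(0,1)$, with flow $\Phi_t$. Then $\log\Phi_t'=tX'+O(t^2)$ in $C^1$. After multiplying $X$ by a small constant, we have, for $0\le t\le1$,
$$\mathcal D_{\mathbb R}(\log\Phi_t')\le Ct^2,\qquad\mathcal D_{\mathbb R}(X\circ\Phi_{-t})\le C,\qquad\int\log\Phi_t'\,dX\ge ct.$$

Choose disjoint arcs $U_j\subset(0,\frac12)$ and numbers $t_j\in[0,1]$ with $\sum t_j^2<\infty$. Let $h$ be the affine copy of $\Phi_{t_j}$ on $U_j$, and the identity elsewhere. Then $h$ is a $C^1$ diffeomorphism, and it has finite energy by (6.1). It fixes an arc pointwise, so $T(h^n)=O(1)$ by Lemma 2.1(c).

Let $X_j$ be the function $X$ composed with the increasing affine map $U_j\to(0,1)$. Apply Lemma 2.1(b) to $h^n$ and the finite partial sums of
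$$\theta=\delta\sum_{nt_j\le1}nt_jX_j.$$
By (6.1),
$$J(h^n)\ge\Big(\frac{2c\delta}\pi-C\delta^2\Big)\sum_{nt_j\le1}(nt_j)^2.$$
Fixing a small $\delta>0$, we obtain
$$I^L(h^n)\ge c'n^2\sum_{t_j\le1/n}t_j^2-C. \tag{6.2}$$

For (b), choose a sequence $\delta_n$ decreasing to $0$ with $\delta_n/(|\varepsilon_n|+n^{-2})\to\infty$. For each $m$, include among the $t_j$ finitely many numbers, each at most $1/m$, whose squares sum to $\delta_m-\delta_{m+1}$. The sum in (6.2) is then at least $\delta_n$.

For (c), take $|U_j|=c/(j\log^2(j+1))$ and $t_j=|U_j|^\beta$. Then $\sum t_j^2<\infty$ and $\log h'$ is $\beta$-Hölder. The number of $j$ with $\frac12\le nt_j\le1$ is comparable to $n^{1/\beta}/\log^2n$, and (6.2) gives the claim. ∎
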